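\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{asu}{Assumption}
\newcommand{\one}{{\bf 1}}
\newcommand{\supp}{\mathop{\rm supp}}

\begin{document}

\title{Almost Quadratic Memory Capacity\\ of the Hourglass Model.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many prescribed patterns can be made the only limiting patterns of an inhibitory hourglass network with $N$ neurons and symmetric mean connections. For independent uniformly random patterns the answer is $N^{2-o(1)}$: one can store $cN^2/\ln^4N$ of them, with no auxiliary neurons and no spurious patterns, and one cannot store $(\frac12+\varepsilon)N^2$. The capacity of the Hopfield network is only linear in $N$. At load $N^{2-\varepsilon}$ the network also corrects a positive fraction of random errors. Finally, any $M$ patterns can be stored with the help of $O(\sqrt M)$ auxiliary neurons.
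\end{abstract}

\section{Introduction}

{\bf Definition of the model.}
Let $\Lambda=\{1,\ldots,N\}$. We consider the fully connected hourglass network with inhibitory connections \cite{c,ct}. Its state is a vector $X(t)\in{\bf R}_+^\Lambda$ whose components decrease at rate one. When $X_j$ reaches zero, the $j$th neuron {\it fires}, and an independent copy of a random vector $\zeta_j$ with positive components is added to the state. Thus
\begin{equation}\label{model}
X(t)=X(0)-t\one+\sum_{j\in\Lambda}\ \sum_{m\le n_j(t)}\zeta_j^{(m)},
\end{equation}
where $\one=(1,\ldots,1)$ and $n_j(t)$ counts the firings of $j$ before time $t$. In the notation of \cite{ct}, the $j$th component of $\zeta_j$ is $Y_j$ and its $i$th component is $|\theta_{ji}|$. Ties are resolved in favour of the smallest index.

\begin{asu}\label{a1}
The components of the vectors $\zeta_j$ are independent, and their densities are continuous, positive on $(0,\infty)$ and exponentially decreasing. The matrix $A=(a_{ij})$ with columns ${\bf E}\zeta_j$ is symmetric.
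\end{asu}

All networks below satisfy this assumption. Let $X_k$ be the state just before the $(k+1)$st firing. We call the network {\it ergodic} if the Markov chain $(X_k)$ is positive Harris recurrent. The {\it restriction} to $S\subseteq\Lambda$ is obtained by deleting the other neurons.

\begin{defi}
A non-empty set $S\subseteq\Lambda$ is a {\rm pattern} of the network if the restriction to $S$ is ergodic and its firing frequencies $\pi_i^S$ satisfy
\[ v_j^S:=-1+\sum_{i\in S}a_{ji}\pi_i^S>0\quad\mbox{for all }j\notin S.\]
\end{defi}

For $S\ne\Lambda$ this says that $\Lambda\setminus S$ is a {\it trap} in the sense of \cite{kmr,ct}. We shall see that the family of all patterns depends only on $A$, and we denote it by ${\cal P}(A)$. We write $S_\infty$ for the random set of neurons which fire infinitely often.

\medskip
{\bf Biological interpretation.}
The number $X_i(t)$ is the time which the $i$th neuron has to wait before firing, if nothing disturbs it. A pattern is a group of neurons whose activity keeps all the others silent, and it plays the role of a memory. The network stores a list of sets exactly if these sets, and no others, are its patterns. A cue $T\subseteq\Lambda$ is presented by giving the neurons outside $T$ a long initial delay. The answer of the network is $S_\infty$.

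\medskip
{\bf Plan of the paper.}
Section 2 contains the results, their relation to earlier work, the reduction to quadratic forms and the upper bound. Section 3 introduces our main tool, the splitting of a neuron. In Section 4 we apply it to random patterns.

\section{Memory capacity.}

\subsection{Results.}

In the first two theorems $S_1,\ldots,S_M$ are independent uniformly distributed subsets of $\Lambda$. The words ``with high probability'' refer to the choice of these sets as $N\to\infty$.

\begin{theo}\label{T1}
{\rm (i)} There is an absolute constant $c>0$ such that, if
\[ M\le cN^2/\ln^4N,\]
then with high probability there is a symmetric matrix $A$ with positive entries for which
\begin{equation}\label{exact}
{\cal P}(A)=\{S_1,\ldots,S_M\}.
\end{equation}
Moreover, for every network with mean matrix $A$ and every initial state, $S_\infty$ is almost surely one of $S_1,\ldots,S_M$.

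{\rm (ii)} If $\varepsilon>0$ is fixed and $(\frac12+\varepsilon)N^2\le M\le2^{N-1}$, then with high probability no network satisfies {\rm (\ref{exact})}.
\end{theo}

The next theorem concerns the basins of attraction. We say that a cue $T$ {\it recalls} $S$ if ${\bf P}\{S_\infty=S\}\to1$ whenever $L\to\infty$ and $X(0)/L$ tends to the indicator vector of $\Lambda\setminus T$. Put
\[ \rho(\eta)=\frac{\ln(4(1-\eta))}{\ln(2/(1-\eta))}.\]
Notice that $\rho(\eta)\to2$ as $\eta\to0$, and that $\rho(1/4)>1.1$.

\begin{theo}\label{T2}
Fix $0<\eta\le1/4$ and $\rho<\rho(\eta)$, and let $M\le N^\rho$. With high probability the matrix in Theorem \ref{T1}{\rm (i)} can be chosen so that the following holds for every $\mu$. If $T$ is obtained from $S_\mu$ by changing the membership of each neuron independently with probability $\eta$, then $T$ recalls $S_\mu$ with probability at least $1-1/N$.
\end{theo}

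With a few auxiliary neurons no randomness is needed.

\begin{theo}\label{T3}
For any subsets $S_1,\ldots,S_M$ of $\Lambda$ there is a network on $\Lambda$ and at most $2\lceil\sqrt M\rceil+1$ further neurons which has exactly $M$ patterns, their intersections with $\Lambda$ being $S_1,\ldots,S_M$. The number of different families ${\cal P}(A)$ on $N$ neurons lies between $2^{(1/27-o(1))N^3}$ and $2^{(1/2+o(1))N^3}$.
\end{theo}

The proofs are given in Sections 2.4, 3.2, 4.2 and 4.3.

The model was introduced by Cottrell \cite{c}. Karpelevich, Malyshev and Rybko \cite{kmr} defined the traps and analyzed the symmetric case, and Malyshev and Turova \cite{mt} studied the traps in the thermodynamic limit. Cottrell and Turova \cite{ct} considered the inverse problem of storing given patterns exactly. They solved it for certain exponentially large product families made of paired blocks. They stressed that this task differs from the storage of independent patterns, by which the Hopfield network \cite{H} is judged, and they left the basins of attraction open. Theorems \ref{T1} and \ref{T2} address these two points.

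Whatever its weights, a Hopfield network holds at most about $2N$ uniformly random patterns \cite{cov,gar}, even if spurious states are tolerated. Calculations for threshold-linear neurons with prescribed rates also give a linear capacity \cite{srt}. The superlinear results known to us concern very sparse patterns \cite{wil,ghlv}, specially structured patterns \cite{ct,htk,cf}, or interactions of more than two neurons \cite{kh,dem}, or else they use hidden neurons. We know of no earlier superlinear bound for uniformly random patterns in a pairwise network without hidden neurons. The gain is possible because a pattern prescribes which neurons fire but leaves their frequencies free.

For the matrices which we construct, ${\cal P}(A)$ is also the family of supports of the stable equilibria of each of the systems
\[ \dot x=-x+[(I-A)x+\one]_+,\qquad \dot x_i=x_i(1-(Ax)_i),\]
and of the evolutionarily stable strategies of the game $-A$. This is immediate from Proposition \ref{P1} below. So Theorems \ref{T1}(i) and \ref{T3} also bear on the question of which families of supports occur in those models \cite{cm,vc}. (Unlike in \cite{cm}, the diagonal of $I-A$ need not vanish.)

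Several ingredients are borrowed. Storing sparse patterns as cliques goes back to \cite{wil}, and the relation between cliques and quadratic forms to \cite{ms}; see also \cite{cm}. Lemma \ref{L3}(iii) is an analogue of a theorem of \cite{nrs}. The upper bound is a counting argument in the spirit of \cite{asj}. The new step is Lemma \ref{L2}. Its repeated use resembles bit extraction in feed-forward networks \cite{bmm}, but here the connections are symmetric and each neuron must itself display a prescribed bit.

The results have limitations. A factor $\ln^4N$ separates the two bounds of Theorem \ref{T1}. The construction is not a local learning rule, the entries $a_{ii}$ need not be equal, and we do not estimate how large $L$ must be. The entries of $A$ require high precision. This last feature is unavoidable, since by (\ref{exact}) they encode about $MN$ bits.

\subsection{Preliminary definitions and results.}

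A {\it scheme} $(q,\omega)$ consists of a real symmetric matrix $q$ and a vector $\omega$ with positive components. We write $q(x)=x\cdot qx$ and
\[ \Delta=\{x\ge0:\ \omega\cdot x=1\},\qquad E_S=\{v:\ \supp v\subseteq S,\ \omega\cdot v=0\}.\]
A point $x\in\Delta$ with support $S$ is {\it critical} if
\[ y(x):=qx-q(x)\omega\ge0.\]
Since $x\cdot y(x)=0$, the vector $y(x)$ then vanishes on $S$. A critical point is {\it semistable} if $q\ge0$ on $E_S$. It is {\it stable} if $q$ is positive definite on $E_S$ and $y_j(x)>0$ for all $j\notin S$. Any two critical points satisfy
\begin{equation}\label{two}
q(x-x')=-x\cdot y(x')-x'\cdot y(x)\le0.
\end{equation}

A stable point $x$ is a strict local minimum of $q$ on $\Delta$. A critical point close to $x$ is supported in $S$, and so equals $x$ by (\ref{two}). Hence a small closed ball $B\subseteq\Delta$ around $x$ contains no other critical point, and $q\ge q(x)+2\delta$ on its boundary in $\Delta$ for some $\delta>0$. We call such a ball a {\it well} of depth $2\delta$.

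Given a vector $h\ge0$, put
\[ W(x)=\tfrac12q(x)+h\cdot x,\qquad \lambda(x)=\min_j\,(h+qx)_j/\omega_j .\]
Let $x(\tau)$, $\tau\ge0$, have non-decreasing components, with $x(0)=0$ and $\omega\cdot x(\tau)=\tau$. Such a path is Lipschitz. We call it a {\it fluid path from $h$} if $x_j$ increases only when $j$ attains the minimum in $\lambda(x)$. In any case $dW/d\tau\ge\lambda$, and equality almost everywhere characterizes the fluid paths. Thus $x(\tau)$ is a fluid path if and only if
\begin{equation}\label{fl}
W(x(\tau))\le\int_0^\tau\lambda(x(s))\,ds\quad\mbox{for all }\tau,
\end{equation}
and then (\ref{fl}) is an equality. Put $\bar x(\tau)=x(\tau)/\tau$. We say that $h$ {\it leads to} a point $x^*$ if $\bar x(\tau)\to x^*$ for every fluid path from $h$.

\begin{lem}\label{L1}
Along a fluid path the function $\Phi(\tau)=2W(x(\tau))/\tau^2$ is non-increasing, and $\Phi\ge q(\bar x)$. The path $\bar x(\tau)$ has a critical limit point. If it has a stable limit point, then it converges.
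\end{lem}

{\bf Proof.} We have $\Phi=q(\bar x)+2h\cdot\bar x/\tau$ and $\tau\lambda\le x\cdot(h+qx)\le2W$. Hence $\Phi'=2(\tau\lambda-2W)/\tau^3\le0$. The function
\[ g(x)=q(x)-\min_j\,(qx)_j/\omega_j\]
is non-negative on $\Delta$ and vanishes exactly at the critical points. Since $\tau\Phi'=-2g(\bar x)+O(1/\tau)$ and $\Phi$ is bounded below, $\liminf g(\bar x)=0$. Finally, $q(\bar x)$ converges together with $\Phi$. If $x^*$ is a stable limit point, the limit is $q(x^*)$, and so $\bar x$ eventually stays in any given well of $x^*$. The lemma is proved.

\subsection{Networks and schemes.}

We call $A$ {\it generic} if, for every non-empty $S$, the principal submatrix $A_S$ is invertible and $\pi=A_S^{-1}\one$ satisfies $\sum_{i\in S}a_{ji}\pi_i\ne1$ for all $j\notin S$. Generic matrices are dense. The next proposition belongs in substance to the theory of \cite{kmr}. We prove it in the form which we need. The energy estimate is similar to the one for fictitious play in \cite{mon}.

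\begin{pro}\label{P1}
Consider a network with mean matrix $A$, and the scheme $(A,\one)$.

{\rm (a)} The restriction to $S$ is ergodic if and only if $A_S$ is positive definite and $A_S^{-1}\one>0$, and then $\pi^S=A_S^{-1}\one$. The patterns are exactly the supports of the stable points.

{\rm (b)} If $A$ is generic, then $S_\infty\in{\cal P}(A)$ almost surely, for every initial state.

{\rm (c)} If $A$ is generic, $h$ leads to a stable point $x^*$, and $X(0)/L\to h$ as $L\to\infty$, then ${\bf P}\{S_\infty=\supp x^*\}\to1$.
\end{pro}

{\bf Proof.} We use the maximum norm. States which differ by a multiple of $\one$ give the same sequence of firings, so we identify them. By Assumption \ref{a1} the chain $(X_k)$ then has a positive transition density, which is bounded below when both arguments are bounded.

{\it The energy estimate.} The random variable
\[ R=\max_j\ \sup_m\ m^{-2/3}\Big|\sum_{l\le m}(\zeta_j^{(l)}-{\bf E}\zeta_j)\Big|\]
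is almost surely finite and does not depend on the initial state. Write $X(0)=h+Ax_0$ with $h,x_0\ge0$; we take $x_0=0$ unless stated otherwise. Let $x_k-x_0$ count the firings of each neuron among the first $k$ firings. Put $\tau_k=\one\cdot x_k$ and $\bar x_k=x_k/\tau_k$. By (\ref{model}),
\begin{equation}\label{Xk}
X_k=h+Ax_k+\xi_k-t_k\one,\qquad|\xi_k|\le NRk^{2/3},
\end{equation}
where $t_k$ is the time of the next firing. The neuron which fires next has the smallest component of $X_k$. Hence, for $\tau_k\ge1$,
\begin{equation}\label{dW}
W(x_{k+1})-W(x_k)\le\lambda(x_k)+C(1+R)\tau_k^{2/3},
\end{equation}
with $C$ depending only on $A$. Put $\Phi_k=2W(x_k)/(\tau_k(\tau_k+1))$ and $G_k=2W(x_k)/\tau_k-\lambda(x_k)$. As in Lemma \ref{L1}, $G_k\ge0$ and $G_k=\tau_kg(\bar x_k)+O(|h|)$. By (\ref{dW}),
\[ \Phi_{k+1}-\Phi_k\le\frac{-2G_k+2C(1+R)\tau_k^{2/3}}{(\tau_k+1)(\tau_k+2)}.\]
Summation gives
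\begin{equation}\label{Phi}
\Phi_l\le\Phi_k+C'(1+R)\tau_k^{-1/3}\quad\mbox{for }l\ge k,
\end{equation}
and also $\sum_kg(\bar x_k)/k<\infty$. Since $g$ is Lipschitz and $\bar x_{k+1}-\bar x_k=O(1/k)$, we get $g(\bar x_k)\to0$. So the limit points of $\bar x_k$ form a connected set of critical points. We shall also use the following fact.

\begin{quote}
$(*)$ If $x,x'\in\Delta$ and $A(x')<A(x)$, then ${\bf P}\{\bar x_k\to x\}\le1/2$ for all initial states in some non-empty open set.
\end{quote}

\noindent
To see this, take $h\in(0,1)^\Lambda$ and $x_0=Lx'$ with $L$ large. Then $\Phi_0\le A(x')+2/L$, while $\bar x_k\to x$ implies $\Phi_k\to A(x)$. Now apply (\ref{Phi}) with $k=0$.

{\it The quadratic estimate.} Suppose that $A$ is invertible and $\pi=A^{-1}\one>0$. Put $V(X)=X\cdot A^{-1}X$. Let the $i$th neuron fire at the state $X_k$, with jump $\zeta$. Then $X_k\cdot A^{-1}{\bf E}\zeta=(X_k)_i=0$. Between firings $dV/dt=-2\pi\cdot X\le0$, and $X\ge X_k$ during the first $\min_j(\zeta)_j$ units of time. Therefore
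\[ V(X_{k+1})-V(X_k)\le2X_k\cdot A^{-1}(\zeta-{\bf E}\zeta)+V(\zeta)-2(\pi\cdot X_k)\min_j(\zeta)_j .\]
It follows that, with positive constants $c,C$,
\begin{equation}\label{dV}
V(X_{k+1})-V(X_k)\le C-c|X_k|+D_{k+1},
\end{equation}
where $D_{k+1}$ is a martingale difference with conditional variance at most $C(1+|X_k|)^2$.

(a) For the first statement we may take $S=\Lambda$. If $A$ is positive definite and $\pi>0$, then (\ref{dV}) and Foster's criterion \cite{mey} give ergodicity.

Conversely, let the network be ergodic. Then $\bar x_k$ tends almost surely to a vector $x>0$ which does not depend on the initial state. This vector is critical, so $Ax=A(x)\one$, and by (\ref{Xk}) the firing frequencies are $x/A(x)$. By $(*)$ the point $x$ minimizes $A$ on $\Delta$, so $A\ge0$ on $E_\Lambda$. Since $x$ is $A$-orthogonal to $E_\Lambda$ and $A(x)>0$, the matrix $A$ is positive semidefinite. Suppose that $Av=0$ with $v\ne0$. Then $v\cdot\one=0$, and $v\cdot X_k=v\cdot X(0)+v\cdot\xi_k$. By Anscombe's central limit theorem $v\cdot\xi_k/\sqrt k$ has a non-degenerate normal limit. This contradicts the tightness of $(X_k)$. So $A$ is positive definite.

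For the second statement, let $x\in\Delta$ have support $S$ and let $y(x)$ vanish on $S$. By the same orthogonality, $A_S$ is positive definite if and only if $A$ is positive definite on $E_S$. In that case $\pi^S=x/A(x)$ and $v_j^S=y_j(x)/A(x)$.

(b) A generic $A$ has finitely many critical points, and $y(x)>0$ off the support of each of them. So $\bar x_k$ tends to a critical point $x$, and $X_k/k\to y(x)$ by (\ref{Xk}). Hence $S_\infty=\supp x$. It remains to exclude a limit $x$ which is not stable. After some time only the neurons of $\supp x$ fire. By the Markov property we may therefore pass to the restriction and assume that $\supp x=\Lambda$. Then (\ref{dV}) holds, $A$ takes negative values on $E_\Lambda$, and $X_k=o(k)$ on the event $\{\bar x_k\to x\}$.

Put $s_k=\sum_{j\le k}(1+|X_j|)$. Almost surely the first $k$ jumps are $O(\ln k)$, whence $|X_k|^2=O(s_k\ln k)$. As $s_k\ge k$, we have $1+|X_k|\le s_k^{3/4}$ for large $k$, and so $\sum_k(1+|X_k|)^2/s_k^2<\infty$. By martingale convergence and Kronecker's lemma, $\sum_{j\le k}D_{j+1}=o(s_k)$. Summing (\ref{dV}), we obtain a constant $C_1$ such that
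\[ s_k\le C_1(k+|X_{k+1}|^2)\quad\mbox{for all large }k.\]
If $s_k>2C_1k$ for one sufficiently large $k$, then $s_{k+1}-s_k\ge(s_k/2C_1)^{1/2}>2C_1$. The inequality then persists and $s_k$ grows quadratically, which is impossible when $X_k=o(k)$. So $s_k=O(k)$ on the event $\{\bar x_k\to x\}$, and $X_k$ visits a bounded set infinitely often. At each visit the conditional probability of this event is bounded away from one, by $(*)$ and the lower bound on the transition density. By L\'evy's zero-one law the event has probability zero.

(c) Fix a realization with $R<\infty$ and a well $B$ of $x^*$ of depth $2\delta$. Every sequence $L\to\infty$ has a subsequence along which $x_{\lfloor L\tau\rfloor}/L$ converges locally uniformly. By (\ref{dW}) and (\ref{fl}) the limit is a fluid path from $h$. Choose $\tau$ at which this path has $\bar x$ in the interior of $B$ and $\Phi<A(x^*)+\delta$. By (\ref{Phi}), for large $L$ in the subsequence, $\bar x_k$ stays in $B$ for all $k\ge L\tau$, and hence tends to $x^*$. Thus $S_\infty=\supp x^*$ for all large $L$. The proposition is proved.

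\subsection{Proof of Theorem \ref{T1}(ii).}

We use Warren's theorem in the following form \cite{war,alon}: $m\ge l$ real polynomials of degree at most $d$ in $l$ variables take at most $(8edm/l)^l$ different sign vectors in $\{-,0,+\}^m$.

By Proposition \ref{P1}(a) and Cramer's rule, ${\cal P}(A)$ is determined by the signs of $N+1$ polynomials for each $S$. These are $\det A_S$ and the numerators of the $\pi_i^S$ and the $v_j^S$. Taking $m=(N+1)2^N$, $d=N$ and $l=N(N+1)/2$, we find at most
\begin{equation}\label{count}
(16e\,2^N)^{N(N+1)/2}=2^{(1/2+o(1))N^3}
\end{equation}
families ${\cal P}(A)$. A given family equals $\{S_1,\ldots,S_M\}$ with probability at most $(M2^{-N})^M$. The function $M(N-\log_2M)$ is concave in $M$, and for large $N$ it exceeds $(1+\varepsilon)N^3/2$ at both ends of our range. A union bound completes the proof.

\section{Splitting of neurons.}

\subsection{The splitting lemma.}

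A scheme $(q,\omega)$ {\it realizes} distinct sets $S_1,\ldots,S_M$ if it has exactly $M$ semistable points $x^1,\ldots,x^M$, all of them are stable, and $\supp x^\mu=S_\mu$. For $\tilde q$ near $q$ the equations
\begin{equation}\label{face}
\supp x\subseteq S_\mu,\qquad\omega\cdot x=1,\qquad(\tilde qx-\lambda\omega)_j=0\quad(j\in S_\mu)
\end{equation}
in the unknowns $(x,\lambda)$ are non-singular. They define a stable point $x^\mu(\tilde q)$ which depends smoothly on $\tilde q$.

\begin{defi}
The realization is {\rm tunable} if there is a vector $s$ such that $s\cdot x^\mu=0$ for all $\mu$, and the map $\tilde q\mapsto(s\cdot x^\mu(\tilde q))_{\mu\le M}\in{\bf R}^M$ has a surjective derivative at $q$.
\end{defi}

Thus the signal $s\cdot x$ can be given an independent small value at each pattern. We use these values to set one more neuron in all patterns at once, and we obtain a new signal with the same property.

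\begin{lem}\label{L2}
Let $(q,\omega)$ be a tunable realization of $S_1,\ldots,S_M$. Replace an index $i$ by two indices $i',i''$ with weights $\alpha\omega_i$ and $\beta\omega_i$, where $\alpha,\beta>0$ and $\alpha+\beta=1$. Call the new weight vector $\omega'$. Let $S'_\mu$ be any sets which agree with $S_\mu$ on the other indices and satisfy
\[ \{i',i''\}\subseteq S'_\mu\ \Longleftrightarrow\ i\in S_\mu .\]
Then $S'_1,\ldots,S'_M$ have a tunable realization $(q',\omega')$.

Further, let finitely many vectors $h'\ge0$ on the new index set be given. Suppose that for each of them the vector $h$ with $h_i=h'_{i'}+h'_{i''}$, and $h_j=h'_j$ otherwise, leads to some $x^\mu$. Then $q'$ can be chosen so that, for every symmetric $Q$ close enough to $q'$, the scheme $(Q,\omega')$ realizes $S'_1,\ldots,S'_M$ and each $h'$ leads to the stable point with the corresponding support $S'_\mu$.
\end{lem}

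{\bf Proof.} On the new space we use the coordinates
\[ c_j=x_j\ \ (j\ne i),\qquad c_i=\alpha x_{i'}+\beta x_{i''},\qquad d=x_{i''}-x_{i'}.\]
Thus $x_{i'}=c_i-\beta d$, $x_{i''}=c_i+\alpha d$ and $\omega'\cdot x=\omega\cdot c$. For $\varepsilon>0$ and $\tilde q$ near $q$ define
\begin{equation}\label{Q}
U=\varepsilon^{-3}d,\qquad w=U-\varepsilon^{-1}s\cdot c,\qquad Q(x)=\tilde q(c)+\varepsilon^3w^2 .
\end{equation}
The new signal will be $s'\cdot x=U+w$. For a number $\lambda$ put $z=\tilde qc-\varepsilon^2ws-\lambda\omega$. Differentiation of (\ref{Q}) shows that $y=Qx-\lambda\omega'$ has the components
\begin{equation}\label{y}
y_j=z_j\ \ (j\ne i),\qquad y_{i'}=\alpha z_i-w,\qquad y_{i''}=\beta z_i+w .
\end{equation}

{\it Step 1. The choice of $\tilde q$.} Let $r\in{\bf R}^M$. For each $\mu$ regard $c,\lambda,U,w$ as independent unknowns, and impose the equations
\[ \omega\cdot c=1,\quad z_j=0\ \ (j\in S_\mu),\quad c_j=0\ \ (j\notin S_\mu\cup\{i\}),\quad U+w=r_\mu .\]
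Add the equations from the appropriate line of the following table.
\[
\begin{array}{c|c|l}
\mbox{case}&S'_\mu\cap\{i',i''\}&\mbox{equations}\\ \hline
1&\{i',i''\}&w=0\\
2&\{i''\}&c_i=\beta\varepsilon^3U,\quad w=-\beta z_i\\
3&\{i'\}&c_i=-\alpha\varepsilon^3U,\quad w=\alpha z_i\\
4&\emptyset&c_i=0,\quad U=0
\end{array}
\]
This linear system makes sense at $\varepsilon=0$. There the equations for $(c,\lambda)$ become (\ref{face}), and the remaining two determine $U$ and $w$. So the system has a unique solution $(c^\mu,\lambda_\mu,U_\mu,w_\mu)$, which is smooth in $(\tilde q,\varepsilon,r)$ near $(q,0,0)$.

These solutions agree with the definition of $w$ in (\ref{Q}) if and only if
\begin{equation}\label{tune}
s\cdot c^\mu=\varepsilon(U_\mu-w_\mu),\qquad\mu=1,\ldots,M.
\end{equation}
At $\varepsilon=0$ these equations read $s\cdot x^\mu(\tilde q)=0$. By tunability and the implicit function theorem, (\ref{tune}) has a smooth solution $\tilde q(\varepsilon,r)$ with $\tilde q(0,0)=q$. Let $Q_{\varepsilon,r}$ be the resulting form (\ref{Q}). For $\varepsilon>0$ let $x^\mu_{\varepsilon,r}$ be the point with coordinates $c^\mu$ and $d=\varepsilon^3U_\mu$. By the table and (\ref{y}), this point vanishes off $S'_\mu$, its vector $y$ vanishes on $S'_\mu$, and
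\begin{equation}\label{sig}
s'\cdot x^\mu_{\varepsilon,r}=r_\mu .
\end{equation}

Now let $r=0$ and let $\varepsilon$ be small. Then $c^\mu$ is close to $x^\mu$ and $z$ is close to $y(x^\mu)$. This gives the required strict inequalities at all $j\ne i$, and it gives $z_i>0$ in cases 2--4. At the new indices we find, using $U=-w$:
\begin{itemize}
\item in case 1, $x_{i'}=x_{i''}=c_i>0$;
\item in case 2, $x_{i''}=\varepsilon^3\beta z_i>0$ and $y_{i'}=z_i>0$;
\item in case 3, $x_{i'}=\varepsilon^3\alpha z_i>0$ and $y_{i''}=z_i>0$;
\item in case 4, $y_{i'}=\alpha z_i>0$ and $y_{i''}=\beta z_i>0$.
\end{itemize}
So $x^\mu_{\varepsilon,0}$ is critical for $Q_{\varepsilon,0}$, its support is $S'_\mu$, and $y>0$ off the support.

{\it Step 2. Stability and tunability.} From now on $Q$ is any symmetric matrix within distance $\varepsilon$ of $Q_{\varepsilon,0}$. On bounded sets the formula for $Q(x)$ in (\ref{Q}) and the formulae (\ref{y}) then hold with errors $O(\varepsilon)$. Also $\tilde q=q+O(\varepsilon)$. We claim that, for small $\varepsilon$, we have $Q(v)>0$ for every $v\ne0$ whose coordinates satisfy
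\begin{equation}\label{cone}
\omega\cdot c=0,\qquad c_j=0\ \ (j\notin S_\mu\cup\{i\}),\qquad|c_i|\le|d|\ \mbox{ if }i\notin S_\mu .
\end{equation}
Otherwise there are such unit vectors with $Q(v)\le0$ along a sequence $\varepsilon\to0$. Then $\varepsilon^3w^2$ is bounded, so $d=\varepsilon^3w+\varepsilon^2s\cdot c\to0$. A limit point of $c$ is a non-zero vector of $E_{S_\mu}$ with $q(c)\le0$. This contradicts the stability of $x^\mu$.

All vectors of $E_{S'_\mu}$ satisfy (\ref{cone}), so $x^\mu_{\varepsilon,0}$ is stable. The vector $s'$ does not depend on $r$. Hence (\ref{sig}) shows that the new signal vanishes at these points, and that $r\mapsto Q_{\varepsilon,r}$ is a smooth right inverse of the map in the definition of tunability.

Fix wells $B_\mu$ of the points $x^\mu$. We now restrict $Q$ to a neighbourhood of $Q_{\varepsilon,0}$ so small that, for each $\mu$, it still has a stable point with support $S'_\mu$ and with $c\in B_\mu$.

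{\it Step 3. There are no other semistable points.} Let $x$ be critical for $Q$, along a sequence $\varepsilon\to0$. Since $y_{i'},y_{i''}\ge0$, formula (\ref{y}) gives $|w|\le z_i+O(\varepsilon)$. Since $\lambda=Q(x)$ is bounded below, $z_i\le C+C\varepsilon^2|w|$. So $w$ is bounded and $d\to0$. Pass to a subsequence with $c\to c^*$. Then $\lambda\to q(c^*)$ and $z\to y(c^*)$, so $c^*$ is critical for $q$.

If the points $x$ are semistable, so is $c^*$. Indeed, let $v\in E_{\supp c^*}$. Lift $v$ by taking $d=\varepsilon^2s\cdot v$ if $c_i^*>0$, and $d=0$ otherwise. For small $\varepsilon$ the lift belongs to $E_{\supp x}$, and the value of $Q$ on it tends to $q(v)$. So in this case $c^*$ is one of the $x^\mu$.

It remains to show that, for small $\varepsilon$, the form $Q$ has only one critical point with $c\in B_\mu$. For such points $c\to x^\mu$ and $z\to y(x^\mu)$. Thus they vanish at all old indices $j\notin S_\mu\cup\{i\}$. If $i\notin S_\mu$, then $y_{i'}+y_{i''}>0$. Hence $\min(x_{i'},x_{i''})=0$, that is, $c_i=\max(\beta d,-\alpha d)$. The difference of two such points therefore satisfies (\ref{cone}). By (\ref{two}) and Step 2 it is zero.

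{\it Step 4. Fluid paths.} Let $h$ lead to $x^\mu$. Suppose that, along a sequence $\varepsilon\to0$, there are fluid paths $x_\varepsilon(\tau)$ of $Q$ from $h'$ for which $\bar x_\varepsilon$ does not tend to the stable point with support $S'_\mu$. We may assume that their parts $c_\varepsilon(\tau)$ converge locally uniformly to a path $c(\tau)$. Write $W_Q,\lambda_Q,\Phi_Q$ for the functions of the new scheme. On bounded sets
\[ W_Q(x)=W(c)+\tfrac12\varepsilon^3w^2+O(\varepsilon+|d|),\qquad
\lambda_Q(x)\le\lambda(c)+O(\varepsilon+\varepsilon^2|w|).\]
The second bound holds because the terms $\pm w$ cancel when the components $i'$ and $i''$ are added.

Let $m$ be the maximum of $|w|$ along $x_\varepsilon$ on a bounded time interval. Then (\ref{fl}) gives $\varepsilon^3m^2\le C(1+\varepsilon^2m)$. So $m=O(\varepsilon^{-3/2})$, and both $d$ and $\varepsilon^2w$ tend to zero. Passing to the limit in (\ref{fl}), we see that $c(\tau)$ is a fluid path of $q$ from $h$, and that $W_Q(x_\varepsilon(\tau))\to W(c(\tau))$.

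Let $2\delta$ be the depth of $B_\mu$. Choose $\tau_0$ such that $c(\tau_0)/\tau_0$ is interior to $B_\mu$ and $\Phi(\tau_0)<q(x^\mu)+\delta$. By Lemma \ref{L1}, for small $\varepsilon$ and all $\tau\ge\tau_0$,
\[ q(c_\varepsilon(\tau)/\tau)\le Q(\bar x_\varepsilon(\tau))+O(\varepsilon)\le\Phi_Q(\tau_0)+O(\varepsilon)<q(x^\mu)+2\delta.\]
So $c_\varepsilon(\tau)/\tau$ stays in $B_\mu$. By Step 3 the critical limit point of $\bar x_\varepsilon$ is the stable point with support $S'_\mu$, and by Lemma \ref{L1} it is the limit. This is a contradiction. The lemma follows with $q'=Q_{\varepsilon,0}$ for a small $\varepsilon$.

\subsection{Blocks. Proof of Theorem \ref{T3}.}

Let $\Lambda$ be divided into non-empty blocks $\Lambda_v$, not all of them single neurons. For $S,T\subseteq\Lambda$ put
\[ \Gamma(S)=\{v:\ \Lambda_v\subseteq S\},\qquad h_v(T)=|\Lambda_v\setminus T|/|\Lambda_v| .\]

\begin{pro}\label{P2}
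Let $(q,\one)$ be a tunable realization of $\Gamma(S_1),\ldots,\Gamma(S_M)$. Then there is a generic symmetric matrix $A$ with positive entries such that ${\cal P}(A)=\{S_1,\ldots,S_M\}$, and such that $T$ recalls $S_\mu$ whenever $h(T)$ leads to $x^\mu$.
\end{pro}

{\bf Proof.} Cut the blocks into two parts repeatedly until only single neurons remain, and apply Lemma \ref{L2} at each cut. A part $P\subseteq\Lambda_v$ has weight $|P|/|\Lambda_v|$, and it belongs to the $\mu$th set if $P\subseteq S_\mu$. For each cue $T$ as in the statement, its component of $h'$ is $|P\setminus T|/|\Lambda_v|$.

We arrive at a scheme $(q',\omega)$ on $\Lambda$, in which the cue vectors are $h'_i=\omega_iI\{i\notin T\}$. Put $a_{ij}=q'_{ij}/(\omega_i\omega_j)+t$. The change of variables $x_i\mapsto\omega_ix_i$ turns the weights into $\one$ and $h'$ into the indicator of $\Lambda\setminus T$. The constant $t$ affects neither the critical points and their stability nor the fluid paths. Take $t$ so large that all entries are positive. Then make $A$ generic by a small perturbation, as Lemma \ref{L2} permits, and apply Proposition \ref{P1}. The proposition is proved.

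\medskip
{\bf Proof of Theorem \ref{T3}.} Take disjoint sets $I_1,I_2$ with at most $\lceil\sqrt M\rceil$ elements each, and distinct pairs $(a_\mu,b_\mu)\in I_1\times I_2$ which together use every element. Define $q$ on $\{0\}\cup I_1\cup I_2$ as follows. The diagonal entries are 1 on $I_1$ and 2 on $I_2$. The chosen pairs have entry 0, and all other pairs in $I_1\cup I_2$ have entry 4. Finally $q_{00}=6$, and $q_{0j}=5$ for $j\ne0$.

On $\Delta$ we have $(qx)_0>(qx)_j$ for $j\ne0$, so no critical point has $0$ in its support. The support of a semistable point contains no pair with entry 4, because $q$ is negative on the difference of the two unit vectors. It is therefore a single index or a chosen pair. A single index does not give a critical point, since $qx$ vanishes at its partner. On the pair $(a_\mu,b_\mu)$ the only candidate is $(2/3,1/3)$. There $q(x)=2/3$ and all other components of $qx$ are at least $4/3$, so this point is stable.

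Let $s$ equal $1$ on $I_1$, $-2$ on $I_2$, and zero at the index $0$. If the entry of the $\mu$th pair is changed to $\theta$, then $s\cdot x^\mu=\theta/(3-2\theta)$, and the other stable points do not move. So the realization is tunable.

Apply Proposition \ref{P2} to the sets $S_\mu\cup\{a_\mu,b_\mu\}$. Each element of $I_1\cup I_2$ is a block of its own. The block with index $0$ consists of $\Lambda$ and one more neuron, which belongs to none of the sets. This proves the first statement.

For the second statement, let $m=\lfloor N/3\rfloor$ and use all $m^2$ pairs from two sets of size $m$. We can attach to these pairs arbitrary subsets of a set of $N-2m-1$ neurons. This gives $2^{m^2(N-2m-1)}$ different families on $N$ neurons. The upper bound is (\ref{count}). Theorem \ref{T3} is proved.

\section{Networks for random patterns.}

\subsection{The reduced model.}

We group the neurons into blocks of logarithmic size, which makes the sets $\Gamma(S_\mu)$ sparse. Throughout this section $K$ is a large absolute constant, $N$ is large, and $D=\lceil\ln N\rceil$. For a positive integer $\ell$ put
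\[ n=2\lfloor N/(4\ell)\rfloor,\qquad p=2^{-\ell},\qquad\kappa=np .\]
Divide $\Lambda$ into blocks $\Lambda_1,\ldots,\Lambda_n$ of size $\ell$ and a remainder $\Lambda_0$ of size at least $N/2$. Divide $I=\{1,\ldots,n\}$ into equal halves $I_+$ and $I_-$. The sets $\Gamma_\mu=\Gamma(S_\mu)\cap I$ contain each element of $I$ independently with probability $p$. We shall choose $\ell$ and a number $\gamma\in(0,\frac12]$ so that
\begin{equation}\label{par}
p\le N^{-2/3},\qquad\kappa\ge KD/\gamma^2,\qquad Mp^2\kappa\le D/K .
\end{equation}
In particular, $Mp^2\le K^{-2}$ and $M\le N^2$. Two distinct elements of $I$ are {\it neighbours} if they lie in a common $\Gamma_\mu$. A {\it clique} is a set of pairwise neighbours.

\begin{lem}\label{L3}
Under {\rm (\ref{par})} the following statements hold with probability at least $1-N^{-6}$.

{\rm (i)} For every $\mu$ we have $\Lambda_0\not\subseteq S_\mu$, and both numbers $|\Gamma_\mu\cap I_\pm|$ differ from $\kappa/2$ by at most $\gamma\kappa/40$.

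{\rm (ii)} For every $\mu$ and every $v\in I$, at most $D$ elements $u\ne v$ of $\Gamma_\mu$ lie together with $v$ in some $\Gamma_\nu$ with $\nu\ne\mu$.

{\rm (iii)} Every clique of size $3D$ is contained in some $\Gamma_\mu$.
\end{lem}

{\bf Proof.} Statement (i) fails with probability at most $N^{-10}$, by Chernoff's bound.

(ii) Fix $\mu$ and $v$. Outside an event of probability $O(N^{-10})$, at most $2Mp+15D$ of the sets $\Gamma_\nu$, $\nu\ne\mu$, contain $v$, and each has at most $2\kappa$ elements. Given these sets, the number in question is binomial with mean at most
\[ 2\kappa p(2Mp+15D)\le5D/K,\]
since $\kappa p\le N^{-1/3}$. It exceeds $D$ with probability at most $(5e/K)^D\le N^{-10}$. Now sum over $\mu$ and $v$.

(iii) Fix $J\subseteq I$ of size $k=3D$. Put $j_\mu=|\Gamma_\mu\cap J|$ and $Y=\sum_{\mu:\,j_\mu\le D}\binom{j_\mu}2$. For $2\le j\le D$,
\[ {\bf P}\{j_\mu=j\}\,e^{\binom j2}\le e(kp)^2\big(kp\,e^{(j+1)/2}\big)^{j-2}\le e(kp)^2\,2^{2-j},\]
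because $p\le N^{-2/3}$. Hence ${\bf E}e^Y\le\exp(2eMk^2p^2)\le e^{D^2}$. If $J$ is a clique and all $j_\mu\le D$, then $Y\ge\binom k2\ge4.4D^2$. There are at most $e^{3D^2}$ sets $J$. So, outside an event of probability $e^{-0.4D^2}$, every clique of size $3D$ meets some $\Gamma_\mu$ in more than $D$ points. By (ii) it then has no element outside $\Gamma_\mu$. The lemma is proved.

\medskip
Assume (i)--(iii). Then an element outside $\Gamma_\mu$ has at most $D$ neighbours in $\Gamma_\mu$, and $|\Gamma_\mu\cap\Gamma_\nu|\le D+1$ for $\nu\ne\mu$.

Call a pair in $\Gamma_\mu$ {\it private} if it lies in no other $\Gamma_\nu$. In the larger of the two sets $\Gamma_\mu\cap I_\pm$ (in either one, if their sizes are equal) choose a maximal family of disjoint private pairs. We call it the $\mu$th {\it matching}. By (ii) it misses at most $D+1$ elements of that set, so it has $m_\mu\ge\kappa/5$ pairs. Define $\theta_\mu$ by
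\begin{equation}\label{th}
\frac{2m_\mu\theta_\mu}{1+\theta_\mu}=\big|\,|\Gamma_\mu\cap I_+|-|\Gamma_\mu\cap I_-|\,\big| .
\end{equation}
By (i), $0\le\theta_\mu\le\gamma$. For $u,v\in I$ put
\begin{equation}\label{q1}
q_{uv}=\begin{cases}
1,&u=v,\\
\theta_\mu,&\{u,v\}\mbox{ belongs to the $\mu$th matching},\\
0,&\{u,v\}\mbox{ is any other pair of neighbours},\\
\gamma,&\mbox{otherwise},
\end{cases}
\end{equation}
and put
\begin{equation}\label{q2}
q_{00}=4/\kappa,\qquad q_{0v}=3/\kappa\ \ (v\in\Gamma_1),\qquad q_{0v}=5/\kappa\ \ (v\in I\setminus\Gamma_1).
\end{equation}
The index $0$ belongs to no pattern. Its role is to destroy the spurious local minima by opening a way from them towards the first pattern.

\subsection{Description of patterns. Proof of Theorem \ref{T1}(i).}

\begin{lem}\label{L4}
The scheme $(q,\one)$ defined by {\rm (\ref{q1})} and {\rm (\ref{q2})} is a tunable realization of $\Gamma_1,\ldots,\Gamma_M$.
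\end{lem}

{\bf Proof.} On $\Gamma_\mu$ the only non-zero off-diagonal entries of $q$ are those of the $\mu$th matching, so $q$ is positive definite there. Let $x^\mu\in\Delta$ equal $\lambda_\mu/(1+\theta_\mu)$ on the matched elements, $\lambda_\mu$ on the other elements of $\Gamma_\mu$, and zero elsewhere. By (\ref{th}) it gives equal mass to $I_+$ and $I_-$, and by (i) the normalizing constant satisfies $\lambda_\mu\le2/\kappa$.

We have $(qx^\mu)_v=\lambda_\mu$ for $v\in\Gamma_\mu$. Also $(qx^\mu)_0\ge3/\kappa$, and $(qx^\mu)_v\ge\gamma(1-2D/\kappa)>2/\kappa$ for $v\in I\setminus\Gamma_\mu$. So $x^\mu$ is stable. Let $s=\pm1$ on $I_\pm$ and $s_0=0$. Then $s\cdot x^\mu=0$. A change of $\theta_\mu$ moves only $x^\mu$, and it changes $s\cdot x^\mu$ with non-zero derivative. This gives tunability.

Now let $x$ be any semistable point. Write $x=te_0+(1-t)x'$, where $e_0$ is the unit vector at $0$ and $x'$ is a probability vector on $I$. We have
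\begin{equation}\label{lev}
q(x)\le(qx)_0\le(5-t)/\kappa .
\end{equation}
If $t>0$ and $\supp x\subseteq\{0\}\cup\Gamma_1$, then $q(x)=(qx)_0=(3+t)/\kappa$, whereas $x^1\cdot qx\le(2+t)/\kappa$. This is impossible at a critical point. So either $t=0$, or $\supp x$ contains some $v\in I\setminus\Gamma_1$. In the latter case $5t/\kappa\le(qx)_v=q(x)$, and (\ref{lev}) gives $t\le5/6$. In both cases
\[ (qx')_v\le30/\kappa\quad\mbox{for all }v\in\supp x' .\]
Consequently each $v\in\supp x'$, together with all its non-neighbours, has $x'$-mass at most $\sigma:=30/(\gamma\kappa)$. By (\ref{par}), $3D\sigma\le1/4$.

We can therefore choose greedily a clique $J\subseteq\supp x'$ of size $3D$. By (iii) it lies in some $\Gamma_\mu$. Every element outside $\Gamma_\mu$ has a non-neighbour in $J$, so $\Gamma_\mu$ has $x'$-mass at least $3/4$. For an element of $\supp x'$ outside $\Gamma_\mu$, the non-neighbours would have mass at least $3/4-D\sigma>\sigma$. Hence $\supp x'\subseteq\Gamma_\mu$. If $t=0$, then (\ref{two}) and positive definiteness on $\Gamma_\mu$ give $x=x^\mu$.

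Suppose that $t>0$. Then $\mu\ne1$, so $\Gamma_1$ has $x'$-mass at most $(D+1)\sigma\le1/4$. Thus $b:=(qx')_0>q_{00}$. Criticality gives $(qx)_0=x'\cdot qx$, that is,
\[ (1-t)(q(x')-b)=t(q_{00}-b)<0 .\]
It follows that $q(e_0-x')=(q_{00}-b)+(q(x')-b)<0$, contrary to semistability. The lemma is proved.

\medskip
{\bf Proof of Theorem \ref{T1}(i).} Take $\gamma=1/2$, and let $\ell$ be the largest integer for which $\kappa\ge4KD$. Then $\ell\sim\log_2N$, $\kappa\le9KD$ and $p\le N^{-2/3}$. The last condition in (\ref{par}) reads $M\le Dn^2/(K\kappa^3)$. It holds when $M\le cN^2/\ln^4N$ with a small absolute constant $c$. The statement now follows from Lemmas \ref{L3} and \ref{L4}, Proposition \ref{P2} and Proposition \ref{P1}(b).

\subsection{Basins of attraction. Proof of Theorem \ref{T2}.}

For error correction we take a weak inhibition between non-neighbours, namely $\gamma=1/(4D)$.

\begin{lem}\label{L5}
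Let $h\ge0$ and $Z=\{v\in I:\ h_v=0\}$. Put $Z_1=Z\cap\Gamma_\mu$ and $Z_2=Z\setminus\Gamma_\mu$. Suppose that $|Z_1|\ge20D$, that every $v\in I$ has at most $D$ neighbours in $Z_2$, and that $h_0>x^\mu\cdot h$. Then $h$ leads to $x^\mu$.
\end{lem}

{\bf Proof.} Let $x(\tau)$ be a fluid path from $h$. Put $\varphi=h+qx$, so that $\lambda=\min_v\varphi_v$. We use one observation several times: if a non-negative non-decreasing function bounds $x_v$ at all times when $\varphi_v=\lambda$, then it bounds $x_v$ at all times.

On a short initial interval only the components in $Z$ can increase. Let $t_1$ and $t_2$ be the masses of $Z_1$ and $Z_2$, and let $a$ be the largest component in $Z_2$ (zero if $Z_2$ is empty). Put $b=t_1/(10D)=0.4\gamma t_1$. The column sums of $q$ within $\Gamma_\mu$ are at most 2, and all off-diagonal entries on $I$ are at most $\gamma$. Averaging $\varphi$ over $Z_1$, we get
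\begin{equation}\label{lam}
\lambda\le b+\gamma t_2 .
\end{equation}
For $u\in Z_1$ we have $\varphi_u\ge x_u+\gamma(t_2-Da)$. By (\ref{lam}) and the observation, $x_u\le b+a/4$. Hence for $v\in Z_2$
\[ \varphi_v\ge x_v+\gamma\big(t_1+t_2-x_v-Da-D(b+a/4)\big).\]
When $\varphi_v=\lambda$, this and (\ref{lam}) give
\[ (1-\gamma)x_v\le\tfrac54b-\gamma t_1+\tfrac5{16}a\le\tfrac5{16}a .\]
By the observation $a\le a/2$. So $a=0$, and on the initial interval the path is supported in $\Gamma_\mu$.

Suppose now that the path is supported in $\Gamma_\mu$ up to a time $\tau>0$. Averaging over $Z_1$ again gives $\lambda\le\tau/(10D)=0.4\gamma\tau$. Since $\varphi_u\ge x_u$, every component is at most $\tau/(10D)$. Thus $\varphi_v\ge0.9\gamma\tau>\lambda$ for $v\in I\setminus\Gamma_\mu$. Also
\[ \varphi_0\ge h_0+3\tau/\kappa>x^\mu\cdot h+\lambda_\mu\tau=x^\mu\cdot\varphi\ge\lambda .\]
These inequalities are strict, so the path stays supported in $\Gamma_\mu$ somewhat longer, and hence forever. By (\ref{two}) the only critical point supported in $\Gamma_\mu$ is $x^\mu$. Lemma \ref{L1} completes the proof.

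\medskip
{\bf Proof of Theorem \ref{T2}.} Let $\ell$ be the largest integer for which $\kappa(1-\eta)^\ell\ge16KD^3$. Then $\kappa\ge KD/\gamma^2$ and
\[ \ell\sim\frac{\ln N}{\ln(2/(1-\eta))},\qquad\frac1{p^2\kappa}=(4(1-\eta))^\ell N^{o(1)}=N^{\rho(\eta)+o(1)} .\]
Since $\ln2/\ln(8/3)>2/3$, we also have $p\le N^{-2/3}$. So (\ref{par}) holds. Let $A$ be the matrix given by Lemma \ref{L4} and Proposition \ref{P2}. It remains to check the hypotheses of Lemma \ref{L5} for $h=h(T)$.

Fix $\mu$, and consider the joint law of the patterns and of the cue $T$ made from $S_\mu$. The number $|Z_1|$ is binomial with mean $\kappa(1-\eta)^\ell\ge16KD^3$, so Chernoff's bound gives the first hypothesis.

The set $T$ is uniformly distributed and independent of the $S_\nu$ with $\nu\ne\mu$. So the proof of Lemma \ref{L3}(ii) applies to $Z=\Gamma(T)\cap I$ in place of $\Gamma_\mu$. An element of $Z_2$ can be a neighbour of $v$ only through some $\Gamma_\nu$ with $\nu\ne\mu$. This gives the second hypothesis.

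Finally, $h_0$ is the mean of at least $N/2$ independent fair bits. Given the patterns, $x^\mu\cdot h$ is a weighted mean of independent error indicators, with expectation $\eta\le1/4$ and weights at most $2/\kappa$. Hoeffding's inequality gives $h_0>0.4>x^\mu\cdot h$ outside an event of probability $O(N^{-10})$.

Altogether, the conclusions of Lemma \ref{L3} or the three hypotheses fail with probability at most $N^{-5}$. By Markov's inequality, the conditional probability of failure given the patterns exceeds $1/N$ with probability at most $N^{-4}$. A union bound over $\mu\le N^2$ completes the proof of Theorem \ref{T2}.

\end{document}
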